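# Exact Limit Laws for Particle Filters with Infinite-Variance Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** With infinite-variance weights, a particle filter remains unbiased for the likelihood, but the usual lognormal limit theorem no longer applies. We determine what replaces it in correctly specified stationary hidden Markov models, under a non-clustering condition on large weights. For $T$ observations and $N$ particles, accuracy is governed by $T\,\mathbb E[H/(H+N)]$, where $H$ is a look-ahead weight evaluated along the hidden signal. We give a necessary and sufficient condition for a nontrivial limit and identify every such limit. For weights of tail index $\alpha\in(1,2)$, the filter needs $T^{1/(\alpha-1)+o(1)}$ particles, and the limit is the stochastic exponential of an $\alpha$-stable process. The genealogy converges to a Beta coalescent, which gives the limiting update probability of particle Gibbs. We verify the non-clustering condition for strongly mixing models with uniformly integrable weights, for random-weight filters, and for all stable nondegenerate linear Gaussian models whose linear Gaussian proposal gives infinite variance.

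## 1 Introduction

An unbiased likelihood estimate can be far too small in almost every run. For a particle filter with well-behaved weights, the remedy is known. Taking the number of particles proportional to the number of observations stabilizes the relative error, which is then asymptotically lognormal (Pitt et al., 2012; Bérard et al., 2014). Standard tuning rules for particle MCMC rest on these two facts.

That theory needs weights of finite variance, and even a Gaussian proposal can be too narrow to provide them. To our knowledge, the required particle number and the limit law have remained unknown without this condition. We determine both when large weights do not cluster.

Consider a hidden Markov model with observations $Y=(Y_1,Y_2,\ldots)$, and a filter with $N$ particles and weights $w_n^i$. The estimated likelihood divided by the true likelihood is

$$
V_T=\frac{1}{p(Y_{1:T})}\prod_{n=1}^T\frac1N\sum_{i=1}^N w_n^i. \tag{1}
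$$

Let $H$ be the look-ahead weight defined in Section 2, and put $\phi(r)=\mathbb E[H/(H+r)]$. When $\phi$ is regularly varying with index $1-\alpha$ and $T\phi(N)\to\tau$, our limit law is

$$
\mathbb E[V_T^s\mid Y]\longrightarrow e^{-\tau\gamma_\alpha(s)},\qquad
\gamma_\alpha(s)=\frac{s\,\Gamma(\alpha-s)}{\Gamma(1-s)\Gamma(1+\alpha)},\qquad 0<s<1. \tag{2}
$$

The convergence is in probability, and $\alpha=2$ gives the lognormal law. For $1<\alpha<2$, one particle takes a positive fraction of the total weight once in order $1/\phi(N)$ generations. Each such event makes the estimate jump and merges a positive fraction of the ancestral lines.

These events are the main obstacle to a proof. They move the particle system a macroscopic distance from the exact filter, so an expansion around that filter cannot hold at all times. We instead compare two martingales, one of which uses future observations. They agree asymptotically at each large time, and their oscillations are controlled by an upcrossing inequality. This argument needs no stability estimate for the particle system.

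### 1.1 Contributions

- **Particle number and all limit laws.** We find the fractional moments of $V_T$, uniformly in $T$ and without assuming regular variation. The estimate is consistent exactly when $T\phi(N)\to0$. Regular variation is necessary for a nontrivial limit, and (2) lists all such limits.
- **Genealogies and particle MCMC.** The ancestral partitions converge to a $\mathrm{Beta}(2-\alpha,\alpha)$ coalescent, although fitness is inherited and depends on the data. For conditional sequential Monte Carlo the limit is $\mathrm{Beta}(2-\alpha,\alpha-1)$. Particle Gibbs replaces its whole path with limiting probability $e^{-\tau}$.
- **A condition on the exact model.** Our non-clustering condition does not involve the particle system. In linear Gaussian models it holds whenever the variance is infinite, and the exponent in the particle number is an explicit eigenvalue.

### 1.2 Related literature

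**Likelihood estimates over long horizons.** Central limit theorems at fixed $T$ are classical (Del Moral, 2004; Chopin, 2004; Douc and Moulines, 2008). The closest result to ours is that of Bérard et al. (2014), who proved the lognormal limit conjectured by Pitt et al. (2012). They assume potentials with bounded ratio and exponential forgetting, but do not require correct specification. Their limit underlies the tuning rules of Doucet et al. (2015) and Sherlock et al. (2015).

**Heavy-tailed weights.** Koopman et al. (2009) test for infinite variance in importance sampling, and Tan et al. (2026) explore Pareto smoothing in sequential Monte Carlo. Rohrbach and Jack (2022) study convergence of random-weight filters at fixed horizon. Sherlock (2024) shows that tuning by the variance of the log estimate can conceal heavy tails, using a postulated Pareto law as an example. For a single importance sampling step, Chatterjee and Diaconis (2018) show that the size-biased weight determines the sample size. The variable $H$ plays that role here.

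**Genealogies.** Koskela et al. (2024) obtain Kingman's coalescent for particle filters and verify their conditions under strong mixing. Beta coalescents are known for independent heavy-tailed fitnesses that are not inherited (Schweinsberg, 2003; Huillet, 2014; Cortines, 2016). Brunet and Derrida (2012) study genealogies under an exponential bias, and Huillet (2014) obtains the two-parameter Beta family by biasing independent Pareto weights. The $\mathrm{Beta}(2-\alpha,\alpha-1)$ coalescent also arises in stable branching with immigration (Foucart and Hénard, 2013).

**Techniques.** Our size-biased system is a spine construction (Lyons et al., 1995), in the form of conditional sequential Monte Carlo (Andrieu et al., 2010). The one-step expansion uses the operator method of Trotter (1959). We also use a regularized norm whose Taylor remainder is quadratic for small increments and of lower order for large ones. Li et al. (2026) use this device for SGD with infinite-variance gradients.

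## 2 Setting and main limit laws

**Notation.** Limits are taken as $N\to\infty$ through all integers unless stated otherwise. We write $\mu(h)=\int h\,d\mu$, $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_1$ for the $L^1$ norm. Constants $C$ do not depend on $N$ or on the generation.

**Assumption 1 (Stationary model).** The signal $(X_n)_{n\ge0}$ is a stationary Markov chain with marginal law $\nu$ and kernel $f(x,x')\nu(dx')$. Given the signal, the $Y_n$ are independent, with densities $g(X_n,\cdot)$ relative to a $\sigma$-finite measure. Both state spaces are standard Borel.

**Assumption 2 (Proper weighting).** New states and nonnegative weights are drawn from a Markov kernel $K(x,y;dx',dw)$ satisfying

$$
\int_{w\ge0} w\,K(x,y;dx',dw)=f(x,x')g(x',y)\,\nu(dx'). \tag{3}
$$

This covers bootstrap, guided and random-weight filters (Fearnhead et al., 2010).

The filter starts from $\hat\pi_0=\nu$ and uses multinomial resampling. In generation $n$, each particle independently draws a parent $x$ from $\hat\pi_{n-1}$ and then draws $(x_n^i,w_n^i)$ from $K(x,Y_n;\cdot)$. With normalized weights $\bar w_n^i$, we set $\hat\pi_n=\sum_i\bar w_n^i\delta_{x_n^i}$. If all weights vanish, the estimate is zero from then on.

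Let $\pi_n$ be the law of $X_n$ given $Y_{1:n}$, and let $e_n=p(Y_n\mid Y_{1:n-1})$. Let $\beta_n$ be the density, relative to $\pi_n$, of the law of $X_n$ given all of $Y$. The *look-ahead weight* is

$$
H_n=\frac{w_n^*\,\beta_n(X_n)}{e_n}. \tag{4}
$$

Here $w_n^*$ is the weight assigned to the true transition from $X_{n-1}$ to $X_n$. For random weights, the $w_n^*$ are independent given $(X,Y)$, with laws obtained by disintegrating $wK(X_{n-1},Y_n;dx',dw)$ at $x'=X_n$.

When the parent has law $\pi_{n-1}$, the variable $w\beta_n(x')/e_n$ has mean one, and $H_n$ is its size-biased version. Infinite variance therefore means $\mathbb EH_n=\infty$. A weight tail of index $\alpha$ corresponds to a tail of index $\alpha-1$ for $H_n$.

**Assumption 3 (Infinite variance without clustering).** There is a random variable $H\in(0,\infty)$ with $\mathbb EH=\infty$ such that, with

$$
\phi(r)=\mathbb E\frac{H}{H+r},\qquad 
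\psi_n(r)=\mathbb E\Big[\frac{H_n}{H_n+r}\,\Big|\,X_{n-1},Y\Big],
$$

we have, for every $t>0$,

$$
\sum_{1\le n\le t/\phi(r)}\psi_n(r)\longrightarrow t\quad\text{in }L^1,\qquad r\to\infty. \tag{5}
$$

This is a law of large numbers along the hidden signal, of the type used for Poisson limits of dependent arrays (Durrett and Resnick, 1978). It excludes large weights that can be predicted from the data and the preceding state. Section 5 verifies it with $H$ the stationary version of (4).

Note that $\phi(r)\to0$, that $r\phi(r)\to\infty$, and that $1/a\le\phi(ar)/\phi(r)\le1$ for $a\ge1$. For $0<s<1$, define

$$
\Psi_N(s)=\frac{\sin\pi s}{\pi}\int_1^\infty\phi(aN)\,\frac{(a-1)^s}{a^2}\,da. \tag{6}
$$

Replacing $\phi(aN)$ by $a^{1-\alpha}$ gives a beta integral with value $\gamma_\alpha(s)$. The cases $\alpha=2$ and $\alpha=1$ show that

$$
\tfrac12s(1-s)\phi(N)\le\Psi_N(s)\le s\phi(N). \tag{7}
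$$

**Theorem 1 (Uniform fractional moments).** Under Assumptions 1–3, for every $0<s<1$,

$$
\sup_{T\ge1}\big\|\mathbb E[V_T^s\mid Y]-e^{-T\Psi_N(s)}\big\|_1\longrightarrow0.
$$

**Theorem 2 (Classification of limits).** Under Assumptions 1–3, let $T=T_N$.

1. In probability, $V_T\to1$ if and only if $T\phi(N)\to0$, and $V_T\to0$ if and only if $T\phi(N)\to\infty$.
2. $V_T$ converges in distribution to a limit other than the constants $0$ and $1$ if and only if $T\phi(N)\to\tau\in(0,\infty)$ and $\phi$ is regularly varying with index $1-\alpha$ for some $\alpha\in[1,2]$.

In the second case, the limit $\mathcal V$ satisfies $\mathbb E\mathcal V^s=e^{-\tau\gamma_\alpha(s)}$ for $0<s<1$. The conditional law of $V_T$ given $Y$ converges weakly, in probability, to the law of $\mathcal V$.

**Remark 1 (Three regimes).** By Karamata's theorem for Stieltjes transforms (Bingham et al., 1987, Theorem 1.7.4), $\phi$ has index $1-\alpha$ exactly when $\mathbb E\min(H,r)$ has index $2-\alpha$.

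- For $\alpha=2$, $\log\mathcal V$ is normal with mean $-\tau/2$ and variance $\tau$.
- For $1<\alpha<2$, $\mathcal V$ is the Doléans-Dade exponential, at time $\tau$, of the centered stable process with Lévy measure $\pi^{-1}\sin(\pi(\alpha-1))\,x^{-1-\alpha}dx$ on $(0,\infty)$.
- For $\alpha=1$, $\mathcal V=e^{-\tau}$. The unbiased estimate concentrates at the wrong value.

To describe the genealogy, fix $k$ and draw $k$ particles of generation $T$ independently with probabilities $\bar w_T^i$. Let $\Pi_m$ be the partition of $\{1,\ldots,k\}$ by common ancestor in generation $m$. Events about $\Pi_m$ are taken to fail when $V_T=0$.

The $\Lambda$-coalescent starts from singletons. When it has $b$ blocks, each set of $j\ge2$ blocks merges at rate $\int u^{j-2}(1-u)^{b-j}\Lambda(du)$ (Pitman, 1999; Sagitov, 1999). Let $\rho_\alpha$ be the $\mathrm{Beta}(2-\alpha,\alpha-1)$ law, with $\rho_2=\delta_0$. Let $\Pi^{(s)}$ be the coalescent with $\Lambda(du)=(1-u)^{1-s}\rho_\alpha(du)$.

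**Theorem 3 (Genealogy).** Assume the second case of Theorem 2, with $\alpha>1$. Let $1\le m_1<\cdots<m_h<T$ satisfy $(T-m_j)\phi(N)\to t_j$, where $t_1>\cdots>t_h>0$. For all partitions $\xi_1,\ldots,\xi_h$ and all $s\in[0,1]$,

$$
\mathbb E\big[V_T^s\,\mathbf 1\{\Pi_{m_j}=\xi_j,\ j\le h\}\mid Y\big]\longrightarrow
e^{-\tau\gamma_\alpha(s)}\,\mathbb P\{\Pi^{(s)}(t_j)=\xi_j,\ j\le h\} \tag{8}
$$

in $L^1$, where $\gamma_\alpha(0)=\gamma_\alpha(1)=0$.

The case $s=0$ is the ordinary filter, for which $\Lambda=(\alpha-1)\,\mathrm{Beta}(2-\alpha,\alpha)$. The case $s=1$ is conditional sequential Monte Carlo in equilibrium. Both give Kingman's coalescent at $\alpha=2$.

## 3 Why one weight per generation determines the limit

The argument has three parts: a pair of martingales, a one-step expansion, and an averaging result. Throughout, $t>0$ is fixed and $T_*=\lfloor t/\phi(N)\rfloor$.

### 3.1 Two martingales

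We treat likelihoods and genealogies together by coloring the particles. Fix a finite set $\mathcal C$ and a generation $m=m_N\ge1$. Each particle of that generation receives a color, determined by its ancestral indices and by auxiliary labels independent of everything else. Descendants inherit the color. With a single color we also allow $m=0$.

For $n\ge m$, put

$$
V_n^c=V_n\sum_{i\text{ of color }c}\bar w_n^i,\qquad
W_n^c=V_n\sum_{i\text{ of color }c}\bar w_n^i\beta_n(x_n^i). \tag{9}
$$

These form vectors $\mathbf V_n$ and $\mathbf W_n$ with totals $V_n$ and $W_n=V_n\hat\pi_n(\beta_n)$, where $V_0=W_0=1$. Let $\mathcal H_n$ be generated by the labels, $Y_{1:n}$, and the first $n$ generations with their parents. Let $\mathcal F_n=\mathcal H_n\vee\sigma(Y)$.

**Lemma 1 (Martingale pair).** Under Assumptions 1 and 2, $W^c$ is an $\mathcal F$-martingale, $V^c$ is an $\mathcal H$-martingale, and $V_n^c=\mathbb E[W_n^c\mid\mathcal H_n]$.

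Write $\mathbf 1_c$ for the unit vector of color $c$, and $c_n^i$ for the color of particle $i$. On $\{W_{n-1}>0\}$,

$$
\mathbf W_n=\frac{W_{n-1}}N\sum_{i=1}^NZ_n^i\mathbf 1_{c_n^i},\qquad
Z_n^i=\frac{w_n^i\beta_n(x_n^i)}{e_n}\,\frac{V_{n-1}}{W_{n-1}}. \tag{10}
$$

Given $\mathcal F_{n-1}$, the summands are iid with mean $\mathbf W_{n-1}/W_{n-1}$.

### 3.2 One-step expansion

Write $|\mathbf z|=\sum_cz_c$. A *test function* is $F(\mathbf z)=|\mathbf z|^sP(\mathbf z/|\mathbf z|)$, where $0<s<1$, $P$ is a polynomial, and $F(0)=0$. For a probability vector $\mathbf p$ and $x>0$, define

$$
k_F(\mathbf p,c,x)=\frac{F(\mathbf p+x\mathbf 1_c)-F(\mathbf p)}{x}-\partial_cF(\mathbf p).
$$

**Proposition 1 (Single-weight expansion).** Let $(Z_i,c_i)$ be iid, with $Z_i\ge0$ and $\mathbb E[Z_1\mathbf 1_{c_1}]=\mathbf p$ a probability vector. Let $(Z^*,c^*)$ have the law of $(Z_1,c_1)$ biased by $Z_1$. Put

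$$
\mathbf S=\frac1N\sum_{i\le N}Z_i\mathbf 1_{c_i},\qquad \delta=\mathbb E\frac{Z^*}{Z^*+N}.
$$

For every test function $F$ and every $\epsilon>0$,

$$
\big|\mathbb EF(\mathbf S)-F(\mathbf p)-\mathbb Ek_F(\mathbf p,c^*,Z^*/N)\big|\le\epsilon\delta+C_{F,\epsilon}(\delta^2+N^{-1}). \tag{11}
$$

Moreover, with $0/0=0$,

$$
\mathbb E\|\mathbf S-\mathbf p\|\le C\sqrt\delta,\qquad \mathbb E\frac{\sum_iZ_i^2}{(\sum_iZ_i)^2}\le C\delta. \tag{12}
$$

The constants do not depend on the law of $(Z_1,c_1)$.

In our application, $\delta$ has average order $\phi(N)\gg1/N$. The error in (11) is therefore small enough to be summed over $T_*$ generations. Appendix B gives the proof.

### 3.3 Removing the interaction

The size-biased version of $Z_n^i$ is $H_nV_{n-1}/W_{n-1}$, in a sense made precise by Lemma 3. The interaction between particles thus enters through a single ratio, which we show is close to one.

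**Proposition 2 (Agreement of the martingales).** Under Assumptions 1–3, if $n\le T_*$ and $n-m\to\infty$, then $\|\sqrt{V_n^c}-\sqrt{W_n^c}\|_1\to0$ for every color $c$.

For $\mathbf z\ne0$ in the nonnegative orthant and $\mathbf p=\mathbf z/|\mathbf z|$, put

$$
\mathcal A_NF(\mathbf z)=|\mathbf z|^s\sum_cp_c\,\mathbb Ek_F(\mathbf p,c,H/N),\qquad \mathcal A_NF(0)=0.
$$

**Proposition 3 (Averaged evolution).** Under Assumptions 1–3, for every test function $F$,

$$
\max_{m\le l\le T_*}\Big\|\mathbb E\Big[F(\mathbf W_l)-F(\mathbf W_m)-\sum_{n=m}^{l-1}\mathcal A_NF(\mathbf W_n)\,\Big|\,Y\Big]\Big\|_1\longrightarrow0. \tag{13}
$$

Appendix C proves both propositions. Taking $P=1$ leads to Theorem 1, and sampling polynomials lead to Theorem 3; see Appendix D.

## 4 Consequences and extensions

**How many particles are needed?** Since $N\phi(N)\to\infty$, taking $N$ proportional to $T$ makes $V_T\to0$. Suppose that $\mathbb P(H>r)\sim c_Hr^{1-\alpha}$ with $1<\alpha<2$. Then $\phi(r)\sim\Gamma(\alpha)\Gamma(2-\alpha)\mathbb P(H>r)$, and error level $\tau$ requires

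$$
N\sim\Big(\frac{c_H\Gamma(\alpha)\Gamma(2-\alpha)\,T}{\tau}\Big)^{1/(\alpha-1)}.
$$

At $\alpha=3/2$, one likelihood evaluation costs order $T^3$, compared with $T^2$ in the classical regime.

**What happens to the usual bias correction?** Differentiating $\gamma_\alpha$ at zero gives

$$
\mathbb E\log\mathcal V=-\frac\tau\alpha,\qquad 
\operatorname{Var}\log\mathcal V=\frac{2\tau}{\alpha}\int_0^1\frac{1-x^{\alpha-1}}{1-x}\,dx.
$$

Adding half the variance removes the bias of the limit law only at $\alpha=2$. At $\alpha=3/2$ it removes the fraction $2-2\log2\approx0.61$.

**How often do particle MCMC moves succeed?** We consider the samplers of Andrieu et al. (2010) at a fixed parameter, without backward sampling.

**Corollary 1 (Success probabilities).** Assume the second case of Theorem 2. In equilibrium and conditionally on $Y$, the following limits hold in probability.

1. The acceptance rate of particle independent Metropolis–Hastings tends to $\mathbb E\min(\mathcal V,\mathcal V')$, where $\mathcal V'$ is an independent copy of $\mathcal V$.
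2. If $\alpha>1$, the probability that a particle Gibbs update shares no particle with its reference path tends to $e^{-\tau}$.

**Must the data follow the model exactly?** The conditional laws above depend only on $Y_{1:T}$. Their limits in probability therefore persist under any contiguous sequence of data laws. This includes parameter errors of order $T^{-1/2}$ in locally asymptotically normal models.

**Can condition (5) be dropped?** It cannot. Let the $X_n$ be iid on the positive integers with $\nu(j)\propto j^{-2}$, let $Y_n=X_n$, and use the bootstrap filter. Then $H_n=1/\nu(Y_n)$ is determined by the data, and $\phi$ has index $-1/2$. Each generation has only zero weights with probability $\mathbb E(1-1/H_1)^N$, which is at least a constant multiple of $\phi(N)$. If $T\phi(N)\to\tau>0$, then $\mathbb P(V_T=0)$ stays away from zero, whereas $\mathcal V>0$.

## 5 Model classes

Extend the model to all integer times. Define $H_n^\circ$ as in (4), with every conditioning extended to the infinite past. This sequence is stationary, and we take $H=H_0^\circ$.

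**Theorem 4 (Verification of non-clustering).** Under Assumptions 1 and 2, suppose that $\mathbb EH=\infty$. Then Assumption 3 holds in each of the following cases.

**(a) Strongly mixing signals.** For some $b$, we have $1/b\le f\le b$. The variables $w/\nu(g(\cdot,y))$ under $K(x,y;\cdot)$ are uniformly integrable, over all $x$ and all $y$ with $0<\nu(g(\cdot,y))<\infty$.

**(b) Random weights.** The signal is ergodic, and a base filter has uniformly integrable look-ahead weights $H_n'$. Each of its weights is multiplied by an independent copy of $R\ge0$, where $\mathbb ER=1$.

**(c) Linear Gaussian models.** The signal is a stable vector autoregression of order one, observed linearly. Both noises are centered Gaussian with positive definite covariance. The proposal is $q(\cdot\mid x,y)=\mathcal N(\mathsf Ax+\mathsf By,\Sigma)$, with arbitrary $\mathsf A,\mathsf B$ and $\Sigma\succ0$, and the weights are the usual density ratios.

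In case (c), $2\log H$ is a constant plus a quadratic form in a standard Gaussian vector. The form is given in (E.2) and is computed from the steady-state Kalman smoother. Let $\lambda$ be its largest eigenvalue, with multiplicity $d_\lambda$.

**Corollary 2 (Gaussian exponent).** For a model and proposal as in (c), $\mathbb EH=\infty$ if and only if $\lambda\ge1$. In that case Theorems 1–3 apply with $\alpha=1+1/\lambda$. For $\lambda>1$, a nontrivial limit requires

$$
N\asymp T^\lambda(\log T)^{\lambda(d_\lambda/2-1)}.
$$

For example, take independent scalar states. Use a proposal with the exact posterior mean and $\kappa<1$ times the posterior variance, so that $\lambda=1/\kappa-1$. At $\kappa=1/2$ the limit is lognormal, with $N\asymp T\sqrt{\log T}$. At $\kappa=1/3$ it has index $3/2$, with $N\asymp T^2/\log T$.

## 6 Discussion

Under non-clustering, the law of one look-ahead weight determines the particle number, the likelihood error and the genealogy. The analysis assumes multinomial resampling at every step, and data that follow the model or a contiguous law. The genealogical limit is proved for finite-dimensional distributions. Large weights caused by outlying observations can produce other limits, as Section 4 shows, and we have not classified those.

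## Appendix A. Martingales and the size-biased system

### A.1 Backward functions

Put $Q_n(x,dx')=f(x,x')g(x',Y_n)\nu(dx')$. The function

$$
\ell_n(x)=\int f(x,x')\,\mathbb P(X_{n+1}\in dx'\mid Y_{n+1:\infty})
$$

is the $\nu$-density of $X_n$ given $Y_{n+1:\infty}$. Past and future observations are independent given $X_n$. Bayes' formula therefore lets us take $\beta_n=\ell_n/\pi_n(\ell_n)$, where $0<\pi_n(\ell_n)<\infty$ almost surely.

The law of $X_n$ given $Y_{n:\infty}$ is proportional to $g(\cdot,Y_n)\ell_n\nu$, so $\ell_{n-1}$ is proportional to $Q_n\ell_n$. Since $\pi_{n-1}Q_n=e_n\pi_n$, integrating against $\pi_{n-1}$ identifies the constant:

$$
Q_n\beta_n=e_n\beta_{n-1}. \tag{A.1}
$$

By (3), $\beta_n$ is almost surely finite at every particle of positive weight. We set $0\cdot\infty=0$. Given $Y$, $X_{0:n-1}$ and $w^*_{1:n-1}$, the pair $(X_n,w_n^*)$ has law

$$
\frac{w\,\beta_n(x')}{e_n\,\beta_{n-1}(X_{n-1})}\,K(X_{n-1},Y_n;dx',dw). \tag{A.2}
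$$

The law of $X_n$ given $Y_{1:n+L}$ has $\pi_n$-density

$$
\beta_{n,L}=\frac{Q_{n+1}\cdots Q_{n+L}1}{e_{n+1}\cdots e_{n+L}}.
$$

Put $\varepsilon(n,L)=\mathbb E\,\pi_n(|\beta_n-\beta_{n,L}|)$. We claim that

$$
\varepsilon(n,L)\to0\quad\text{as }L\to\infty\text{ with }n\text{ fixed, and as }\min(n,L)\to\infty. \tag{A.3}
$$

In the two-sided model, the same Bayes formula shows that $X_0$ given $Y_{\mathbb Z}$ has a $\nu$-density. View this density as an element of $L^1(\nu\otimes\mathbb P)$. By stationarity, $\varepsilon(n,L)$ is the $L^1$ distance between its conditional expectations given $(x,Y_{1-n:\infty})$ and given $(x,Y_{1-n:L})$. Martingale convergence gives the first assertion. It also gives the second, because both $\sigma$-fields contain that of $(x,Y_{1-j:j})$ with $j=\min(n,L)$.

### A.2 Proof of Lemma 1

For every nonnegative function $h$, which may depend on $Y$, (3) gives

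$$
\mathbb E[V_n\hat\pi_n(h)\mid\mathcal F_{n-1}]=V_{n-1}\hat\pi_{n-1}(Q_nh)/e_n. \tag{A.4}
$$

For $n>m$ this also holds for each color separately. Hence $\mathbb E[V_n\hat\pi_n(h)\mid Y]=\pi_n(h)$, and (A.1) shows that $W^c$ is an $\mathcal F$-martingale.

Given $\mathcal H_{n-1}$, the observation $Y_n$ has density $e_n$, viewed as a function of its value. For each $x$, $Q_n1(x)$ is also a probability density in that value. Thus (A.4) gives $\mathbb E[V_n^c\mid\mathcal H_{n-1}]\le V_{n-1}^c$. Equality holds because $\mathbb EV_n=\mathbb EV_{n-1}=1$.

Iterating (A.4) shows that $\mathbb E[V_{n+L}^c\mid\mathcal F_n]$ is given by the formula for $W_n^c$ with $\beta_{n,L}$ in place of $\beta_n$. Therefore

$$
\big\|W_n^c-\mathbb E[V_{n+L}^c\mid\mathcal F_n]\big\|_1\le\varepsilon(n,L). \tag{A.5}
$$

Conditioning on $\mathcal H_n$ and letting $L\to\infty$ proves the last assertion. ∎

### A.3 Localization

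For $B>1$, let $\sigma$ be the first $n\ge0$ with $(V_n,W_n)\notin[1/B,B]^2$.

**Lemma 2 (Cost of stopping).** For $0<s<1$ and every bounded $\mathcal F$-stopping time $\varsigma$,

$$
\mathbb E[W_\varsigma^s;\ \sigma\le\varsigma]\le\theta_B:=2B^{-s}+(2/B)^{1-s}.
$$

*Proof.* Since $W^s$ is a supermartingale, it suffices to bound $\mathbb E[W_\sigma^s;\sigma<\infty]$. There are three ways to exit.

The event $W_\sigma<1/B$ contributes at most $B^{-s}$.

The event that $V$ or $W$ ever exceeds $B$ has probability at most $2/B$, by Doob's maximal inequality in each filtration. Since $\mathbb E[W_\sigma;\sigma<\infty]\le1$, Hölder's inequality bounds its contribution by $(2/B)^{1-s}$.

If $V_\sigma<1/B$, then $\sigma$ equals the first time $\sigma'$ at which $V<1/B$. This is an $\mathcal H$-stopping time, so Lemma 1 gives

$$
\mathbb E[W_{\sigma'};\sigma'<\infty]=\sum_n\mathbb E[V_n;\sigma'=n]\le1/B.
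$$

By Jensen's inequality, this case contributes at most $B^{-s}$. ∎

### A.4 The size-biased system

Define a law $\tilde{\mathbb P}$ as follows. Draw $(X,Y,w^*)$ from the model. In generation $n$, mark a uniformly chosen index and give it the value $(X_n,w_n^*)$. Its parent is the preceding marked particle, or $X_0$ when $n=1$. Draw the other particles by the usual rule. The $\sigma$-fields $\mathcal F_n$ do not record the marks.

**Lemma 3 (Change of measure).** On $\mathcal F_n$ we have $d\tilde{\mathbb P}=W_n\,d\mathbb P$. Given $\mathcal F_n$, the marked index in generation $n$ is $i$ with probability proportional to $w_n^i\beta_n(x_n^i)$. Given $\mathcal F_{n-1}$, the marked draw has the law of an ordinary draw biased by its value of $Z$ in (10). For the marked draw, this value is

$$
Z_n^*=H_nV_{n-1}/W_{n-1}.
$$

*Proof.* We use induction on $n$. Given $\mathcal F_{n-1}$, the marked parent has the law of an ordinary parent $x$ biased by $\beta_{n-1}(x)V_{n-1}/W_{n-1}$. For $n=1$, this holds because $X_0$ given $Y$ has law $\beta_0\nu$. Multiplying by (A.2) proves the third assertion.

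Placing one biased draw at a uniform position multiplies the density of the generation by $N^{-1}\sum_iZ_n^i=W_n/W_{n-1}$. The conditional probability of position $i$ is then proportional to $Z_n^i$. This proves the first two assertions. ∎

### A.5 Consequences of non-clustering

For $a>0$, put

$$
\Delta_N(a)=\max_{l\le T_*}\Big|\sum_{n\le l}\psi_n(aN)-l\phi(aN)\Big|.
$$

The quantity $T_*\phi(aN)$ is bounded. Applying (5) on a fine grid and using monotonicity of the sums gives $\Delta_N(a)\to0$ in $L^1$.

For $n\le T_*$ we have $\psi_n(N)\le\min\{1,2\Delta_N(1)+\phi(N)\}$, and these terms sum to at most $t+\Delta_N(1)$. Hence

$$
\sum_{n\le T_*}\mathbb E\psi_n(N)^2\longrightarrow0. \tag{A.6}
$$

Let $\delta_n$ be the parameter $\delta$ of Proposition 1 for the step (10), given $\mathcal F_{n-1}$. Set $\delta_n=0$ when $W_{n-1}=0$. On $\{n\le\sigma\}$ we have $V_{n-1}/W_{n-1}\le B^2$, so Lemma 3 gives

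$$
\delta_n\le B^2\,\tilde{\mathbb E}[\psi_n(N)\mid\mathcal F_{n-1}]\qquad\text{on }\{n\le\sigma\}. \tag{A.7}
$$

For $s,\kappa\in(0,1)$, changing measure on this event and using Lemma 2 on its complement gives

$$
\mathbb E[W_{n-1}^s\delta_n^\kappa]\le B\,\{B^2\,\mathbb E\psi_n(N)\}^\kappa+\theta_B.
$$

Let $N\to\infty$, using (A.6), and then $B\to\infty$. We obtain

$$
\max_{1\le n\le T_*}\mathbb E[W_{n-1}^s\delta_n^\kappa]\longrightarrow0. \tag{A.8}
$$

## Appendix B. Proof of the single-weight expansion

Put $\boldsymbol\zeta=(Z_1\mathbf 1_{c_1}-\mathbf p)/N$. It has mean zero and norm at most $(Z_1+1)/N$. Jensen's inequality gives $\delta=\mathbb E[Z_1^2/(Z_1+N)]\ge1/(N+1)$. Therefore

$$
\mathbb E\min(\|\boldsymbol\zeta\|,\|\boldsymbol\zeta\|^2)\le\frac4N\,\mathbb E\min(1,Z^*/N)+\frac4{N^2}\le\frac{16\delta}N. \tag{B.1}
$$

**Smooth functions.** Let $G:\mathbb R^{\mathcal C}\to\mathbb R$ have bounded derivatives of orders one to four. Define $\mathcal LG(\mathbf z)=\mathbb EG(\mathbf z+\boldsymbol\zeta)-G(\mathbf z)$. Taylor's formula and (B.1) give

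$$
\|\mathcal LG\|_\infty\le C(\delta/N)\big(\|DG\|_\infty+\|D^2G\|_\infty\big).
$$

Since $\mathcal L$ commutes with derivatives, a second application gives $\|\mathcal L^2G\|_\infty\le C_G(\delta/N)^2$.

We have $\mathbb EG(\mathbf S)=(I+\mathcal L)^NG(\mathbf p)$, and $I+\mathcal L$ does not increase the supremum norm. The identity

$$
(I+\mathcal L)^N-I-N\mathcal L=\sum_{j=0}^{N-2}(N-1-j)(I+\mathcal L)^j\mathcal L^2
$$

and the bound $\delta\le1$ then give

$$
|\mathbb EG(\mathbf S)-G(\mathbf p)-N\mathcal LG(\mathbf p)|\le C_G\delta^2,\qquad 
|\mathbb EG(\mathbf S)-G(\mathbf p)|\le C_G\delta. \tag{B.2}
$$

**Proof of (12).** Take the regularized norm $G(\mathbf z)=(1+\|\mathbf z-\mathbf p\|^2)^{1/2}$. This is the exponent-one analogue of the Lyapunov function in Li et al. (2026). By (B.2), $\mathbb EG(\mathbf S)\le1+C\delta$. Jensen's inequality gives the first bound in (12). Markov's inequality for $G-1$ gives

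$$
\mathbb P(|\mathbf S|\le1/2)\le C\delta. \tag{B.3}
$$

On $\{|\mathbf S|>1/2\}$, the ratio in (12) is at most $\sum_i\min(1,4Z_i^2/N^2)$. The mean of this sum is at most $4\,\mathbb E\min(1,Z^*/N)\le8\delta$. Together with (B.3), this proves the second bound.

**Proof of (11).** Fix $\eta<1/2$. Multiply $F$ by a smooth cutoff in $|\mathbf z|$ that vanishes below $\eta/2$ and equals one above $\eta$. Multiply also by a compactly supported smooth cutoff in $\mathbf z/|\mathbf z|$ that equals one near the simplex. Because $s<1$, the resulting function $G$ has bounded derivatives of orders one to four.

On the nonnegative orthant, $|F-G|\le C_F\eta^s\mathbf 1\{|\mathbf z|<\eta\}$. By (B.3), we may choose $\eta$ so that

$$
|\mathbb EF(\mathbf S)-\mathbb EG(\mathbf S)|\le\epsilon\delta.
$$

Put $\mathbf p'=\mathbf p+Z_1\mathbf 1_{c_1}/N$, so that $\mathbb E\|\mathbf p'-\mathbf p\|=1/N$. Since $D^2G$ is bounded,

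$$
\begin{aligned}
N\mathcal LG(\mathbf p)&=N\,\mathbb E[G(\mathbf p'-\mathbf p/N)-G(\mathbf p)]\\
&=N\,\mathbb E[G(\mathbf p')-G(\mathbf p)]-\nabla G(\mathbf p)\cdot\mathbf p+O(1/N).
\end{aligned}
$$

The functions $G$ and $F$ agree at $\mathbf p'$ and near $\mathbf p$. The first two terms therefore equal

$$
\mathbb E[Z_1k_F(\mathbf p,c_1,Z_1/N)]=\mathbb Ek_F(\mathbf p,c^*,Z^*/N).
$$

Combining this with (B.2) proves (11). ∎

## Appendix C. Comparison and averaging

### C.1 Proof of Proposition 2

For $m<j\le T_*$, equations (10) and (12) give

$$
\big\|\sqrt{W_j^c}-\sqrt{W_{j-1}^c}\big\|_1\le C\,\mathbb E[W_{j-1}^{1/2}\delta_j^{1/4}].
$$

By (A.8), this tends to zero uniformly in $j$. Fix $L$, so that $n-L\ge m$ eventually. Jensen's inequality and (A.5) give

$$
\begin{aligned}
\mathbb E\sqrt{V_n^c}&\le\mathbb E\sqrt{\mathbb E[V_n^c\mid\mathcal F_{n-L}]}
\le\mathbb E\sqrt{W_{n-L}^c}+\sqrt{\varepsilon(n-L,L)}\\
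&\le\mathbb E\sqrt{W_n^c}+\sqrt{\varepsilon(n-L,L)}+o(1).
\end{aligned}
$$

Letting $N\to\infty$ and then $L\to\infty$, (A.3) yields $\limsup(\mathbb E\sqrt{V_n^c}-\mathbb E\sqrt{W_n^c})\le0$.

By Lemma 1, $W_n^c=0$ on $\{V_n^c=0\}$, and

$$
\mathbb E\Big[\frac{(\sqrt{W_n^c}-\sqrt{V_n^c})^2}{\sqrt{V_n^c}};\ V_n^c>0\Big]=2\big(\mathbb E\sqrt{V_n^c}-\mathbb E\sqrt{W_n^c}\big).
$$

Since $\mathbb E\sqrt{V_n^c}\le1$, the Cauchy–Schwarz inequality completes the proof. ∎

### C.2 An averaging lemma

Fix $B$. Put $u_n=H_n/(H_n+N)$ and $u=H/(H+N)$. Under $\tilde{\mathbb P}$, let $c^*$ be the color of the marked line, and put $\omega_n=(\mathbf W_n,V_n,c^*)$. For $m\le n<\sigma$, this lies in the compact set

$$
\mathsf D=\{(\mathbf z,v,c):\ \mathbf z\ge0,\ \ |\mathbf z|,v\in[1/B,B],\ \ c\in\mathcal C\}.
$$

**Lemma 4 (Averaging along the signal).** Let $\Phi$ be continuous on $\mathsf D\times[0,1]$, and put $\bar\Phi_N(\omega)=\mathbb E[u\Phi(\omega,u)]$. Then

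$$
\max_{m\le l\le T_*}\Big\|\tilde{\mathbb E}\Big[\sum_{m<n\le l\wedge\sigma}\{u_n\Phi(\omega_{n-1},u_n)-\bar\Phi_N(\omega_{n-1})\}\,\Big|\,Y\Big]\Big\|_1\longrightarrow0.
$$

*Proof.* The left side is at most $(2t+o(1))\|\Phi\|_\infty$. It therefore suffices to treat a family of functions $\Phi$ with dense span.

The functions $x\mapsto1/\{x+a(1-x)\}$, $a>0$, have dense span in $C[0,1]$. Indeed, expanding at $a=1$ shows that a measure annihilating them annihilates every power of $1-x$. We may thus assume

$$
\Phi(\omega,x)=\frac{\Phi_0(\omega)}{x+a(1-x)},\qquad\text{so that}\qquad 
u_n\Phi(\omega,u_n)=\Phi_0(\omega)\frac{H_n}{H_n+aN}.
$$

Condition the $n$th term on $\mathcal F_{n-1}$ and the marked line through generation $n-1$. This replaces the sum by

$$
D_l=\sum_{m<n\le l\wedge\sigma}\Phi_0(\omega_{n-1})\{\psi_n(aN)-\phi(aN)\}.
$$

Fix $\epsilon>0$ and put $n_0=m$. Let $n_{j+1}$ be the first time after $n_j$ at which some coordinate of $(\mathbf W,V)$ differs by more than $\epsilon$ from its value at $n_j$. Let $J$ count the indices $j\ge0$ with $n_j<\sigma\wedge T_*$.

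If $n_{j+1}<\sigma$, then between $n_j$ and $n_{j+1}$ some coordinate crosses one of the finitely many intervals $[i\epsilon/2,(i+1)\epsilon/2]\subset[0,B]$. Under $\mathbb P$, each coordinate is a nonnegative martingale in its own filtration, with mean at most one. Doob's upcrossing inequality gives $\mathbb EJ\le C_{B,\epsilon}$. The $n_j$ are $\mathcal F$-stopping times, so

$$
\tilde{\mathbb P}(J>j)=\mathbb E[W_{n_j};\ n_j<\sigma\wedge T_*]\le B\,\mathbb P(J>j).
$$

Hence $J$ is tight under $\tilde{\mathbb P}$.

Let $\operatorname{osc}(\epsilon)$ be the modulus of continuity of $\Phi_0$ in the maximum norm. Freezing $\omega_n$ on each interval $[n_j,n_{j+1})$ gives

$$
\max_l|D_l|\le\operatorname{osc}(\epsilon)\{2T_*\phi(aN)+\Delta_N(a)\}+2\|\Phi_0\|_\infty J\Delta_N(a).
$$

The pair $(X,Y)$ has its original law under $\tilde{\mathbb P}$, so $\Delta_N(a)\to0$ in $L^1(\tilde{\mathbb P})$. Letting $N\to\infty$ and then $\epsilon\to0$ shows that $\max_l|D_l|\to0$ in probability. This maximum is at most $\|\Phi_0\|_\infty\{2T_*\phi(aN)+\Delta_N(a)\}$, which is uniformly integrable. The convergence therefore holds in $L^1$. ∎

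### C.3 Proof of Proposition 3

For $0<x<1$, define

$$
\Phi((\mathbf z,v,c),x)=\frac{|\mathbf z|^{s-1}}{x}\,k_F\Big(\frac{\mathbf z}{|\mathbf z|},c,\frac v{|\mathbf z|}\frac x{1-x}\Big).
$$

Uniformly in $\mathbf p$, we have $k_F(\mathbf p,c,y)/y\to\frac12\partial_c^2F(\mathbf p)$ as $y\to0$, and $k_F(\mathbf p,c,y)\to-\partial_cF(\mathbf p)$ as $y\to\infty$. Thus $\Phi$ extends continuously to $\mathsf D\times[0,1]$. The same limits give $|\mathcal A_NF(\mathbf z)|\le C_F\phi(N)|\mathbf z|^s$.

**Stopping.** Write $F(\mathbf W_l)-F(\mathbf W_m)$ as a sum of increments. The increments with $n>\sigma$ sum to

$$
\mathbf 1\{\sigma<l\}\{F(\mathbf W_l)-F(\mathbf W_{\sigma\vee m})\}.
$$

Remove these increments from (13), together with the terms $\mathcal A_NF(\mathbf W_n)$ for which $n\ge\sigma$. By Lemma 2, this costs at most $C_F(1+t)\theta_B$ in $L^1$.

**Expansion.** Apply Proposition 1 to each remaining increment, conditionally on $\mathcal F_{n-1}$. Homogeneity of $F$ and Lemma 3 give

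$$
\mathbb E\Big[\sum_{m<n\le l\wedge\sigma}\{F(\mathbf W_n)-F(\mathbf W_{n-1})\}\,\Big|\,Y\Big]
=\tilde{\mathbb E}\Big[\sum_{m<n\le l\wedge\sigma}u_n\Phi(\omega_{n-1},u_n)\,\Big|\,Y\Big]+r_l.
$$

By (A.7),

$$
\|r_l\|_1\le B\sum_{n\le T_*}\Big[\epsilon B^2\,\mathbb E\psi_n(N)+C_{F,\epsilon}\{B^4\,\mathbb E\psi_n(N)^2+N^{-1}\}\Big].
$$

We have $T_*/N\to0$ because $N\phi(N)\to\infty$. By (A.6), the bound tends to $\epsilon B^3t$. Since $\epsilon$ is arbitrary, $\max_l\|r_l\|_1\to0$.

**Averaging.** Lemma 4 replaces $u_n\Phi(\omega_{n-1},u_n)$ by $\bar\Phi_N(\omega_{n-1})$. The functions $\bar\Phi_N/\phi(N)$ are uniformly bounded and equicontinuous on $\mathsf D$.

Proposition 2, with one color and $m=0$, gives $V_n-W_n\to0$ in $\mathbb P$-probability, uniformly over $\phi(N)^{-1/2}\le n\le T_*$. The same holds under $\tilde{\mathbb P}$ on $\{n<\sigma\}$, where the density is at most $B$. The earlier terms contribute $O(\phi(N)^{1/2})$. We may therefore replace $\bar\Phi_N(\omega_n)$ by $\bar\Phi_N(\mathbf W_n,W_n,c^*)$, at total cost $o(1)$.

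Given $\mathcal F_n$, the color $c^*$ has law $\mathbf W_n/W_n$. Changing measure back gives

$$
\tilde{\mathbb E}[\bar\Phi_N(\mathbf W_n,W_n,c^*);\ n<\sigma\mid Y]=\mathbb E[\mathcal A_NF(\mathbf W_n);\ n<\sigma\mid Y].
$$

The upper limit in (13) is thus at most $C_F(1+t)\theta_B$. Let $B\to\infty$. ∎

## Appendix D. Proofs of the limit laws

Suppose that $\mathcal A_N$ acts on a finite vector $\vec F$ of test functions through a matrix $A_N$ of norm $O(\phi(N))$. Proposition 3 and the discrete Gronwall inequality give

$$
\max_{m\le l\le T_*}\big\|\mathbb E[\vec F(\mathbf W_l)\mid Y]-e^{(l-m)A_N}\,\mathbb E[\vec F(\mathbf W_m)\mid Y]\big\|_1\longrightarrow0. \tag{D.1}
$$

Here we used that $(I+A_N)^j-e^{jA_N}=O(\phi(N))$ uniformly over $j\le T_*$.

### D.1 Proof of Theorem 1

Start from the identity $y^s=\pi^{-1}\sin(\pi s)\int_0^\infty y(y+b)^{-1}b^{s-1}db$, and subtract the first-order Taylor polynomial at $y=1$. With $y=1+x$ and $a=1+b$, this gives

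$$
s-\frac{(1+x)^s-1}{x}=\frac{\sin\pi s}\pi\int_1^\infty\frac x{x+a}\,\frac{(a-1)^s}{a^2}\,da. \tag{D.2}
$$

With one color and $F(z)=z^s$, it follows that $\mathcal A_NF=-\Psi_N(s)F$. By (D.1),

$$
\max_{T\le T_*}\big\|\mathbb E[W_T^s\mid Y]-e^{-T\Psi_N(s)}\big\|_1\longrightarrow0. \tag{D.3}
$$

To replace $W$ by $V$, it suffices to consider subsequences along which $T\le T_*$ either diverges or stays bounded. If $T\to\infty$, Proposition 2 gives $V_T^s-W_T^s\to0$ in probability. Both terms are bounded in $L^{1/s}$, so the convergence holds in $L^1$. If $T$ is bounded, then $\mathbb E[V_T^s\mid Y]\le1$, while Lemma 1 gives $\mathbb EV_T^s\ge\mathbb EW_T^s\to1$. Thus (D.3) holds for $V$.

For $T>T_*$, Lemma 1 gives $\mathbb EV_T^s\le\mathbb EV_{T_*}^s$. By (7), both $\mathbb EV_T^s$ and $e^{-T\Psi_N(s)}$ are then at most $e^{-s(1-s)t/2}+o(1)$. Let $t\to\infty$. ∎

### D.2 Proof of Theorem 2

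Since $\mathbb EV_T=1$, the variables $V_T^s$ are uniformly integrable, and $\mathbb E(\sqrt{V_T}-1)^2=2(1-\mathbb E\sqrt{V_T})$. The first assertion follows from Theorem 1 at $s=1/2$ and (7).

**Sufficiency.** If $\phi$ has index $1-\alpha$, dominated convergence in (6) gives $\Psi_N(s)/\phi(N)\to\gamma_\alpha(s)$. Theorem 1 then gives (2).

Every subsequence has a further subsequence along which (2) holds almost surely for all rational $s\in(0,1)$. The conditional laws have mean one, so they are tight and their fractional moments pass to the limit. These moments determine a law on $[0,\infty)$, by uniqueness of Mellin transforms. This proves the conditional convergence, and hence the unconditional one.

**Necessity.** Suppose that $V_T$ converges in distribution to $\mathcal V$, which is neither identically $0$ nor identically $1$. Fatou's lemma gives $\mathbb E\mathcal V\le1$, so $0<\mathbb E\mathcal V^s<1$. By Theorem 1, $T\Psi_N(s)$ has a limit in $(0,\infty)$ for every $s\in(0,1)$. By (7), $T\phi(N)$ is bounded away from zero and infinity.

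The functions $\vartheta_N(a)=T\phi(aN)$ are nonincreasing, and $a\vartheta_N(a)$ is nondecreasing. They are therefore uniformly bounded and equicontinuous on $[1,\infty)$. By (6), all subsequential limits $\vartheta$ give the same values of

$$
\int_0^\infty\frac{\vartheta(1+b)}{(1+b)^2}\,b^s\,db,\qquad0<s<1.
$$

Mellin uniqueness shows that $\vartheta_N$ converges. In particular, $T\phi(N)\to\tau\in(0,\infty)$, and $\phi(aN)/\phi(N)$ has a limit in $[1/a,1]$ for every $a\ge1$.

Since $\phi(r)/\phi(\lfloor r\rfloor)\to1$, this limit also holds along real $r$. By the characterization theorem (Bingham et al., 1987, Theorem 1.4.1), it is a power of $a$. The exponent lies in $[-1,0]$. ∎

To check Remark 1, let $\mu$ be the Lévy measure given there. Then $\int x^2(x+a)^{-1}\mu(dx)=a^{1-\alpha}$, so (D.2) gives $\int\{(1+x)^s-1-sx\}\mu(dx)=-\gamma_\alpha(s)$. This integral is the logarithm of the $s$th moment of the stochastic exponential at time one.

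### D.3 Proof of Theorem 3

First take $0<s<1$, and fix $t>\tau$.

**Sampling polynomials.** Give each particle in generations $m_1,\ldots,m_h$ an independent uniform label in $\{1,\ldots,d\}$. Put $m_{h+1}=T$ and $t_{h+1}=0$. In stage $j$, which covers $m_j\le n\le m_{j+1}$, color a particle by the labels of its ancestors in generations $m_1,\ldots,m_j$.

For a partition $\xi$ with $b$ blocks, give the blocks independent colors with law $\mathbf p$. Let $P_\xi^j(\mathbf p)$ be the probability that, for each $i\le j$, the partition of $\{1,\ldots,k\}$ by the $i$th label is $\xi_i$. Let $F_\xi^j$ be the corresponding test function, and put $F_\xi^0(\mathbf z)=|\mathbf z|^s$.

Write $\xi_I$ for the partition obtained by merging a set $I$ of blocks. Conditioning on which blocks use the added mass gives

$$
\sum_cp_cP_\xi^j((1-x)\mathbf p+x\mathbf 1_c)=P_\xi^j(\mathbf p)+\sum_{|I|\ge2}x^{|I|}(1-x)^{b-|I|}\{P_{\xi_I}^j(\mathbf p)-P_\xi^j(\mathbf p)\}.
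$$

Also $\sum_cp_c\partial_cF(\mathbf p)=sF(\mathbf p)$, by homogeneity. With $u=H/(H+N)$, we obtain

$$
\mathcal A_NF_\xi^j=-\Psi_N(s)F_\xi^j+\sum_{|I|\ge2}\mathbb E\big[u^{|I|-1}(1-u)^{b-|I|+1-s}\big]\,(F_{\xi_I}^j-F_\xi^j). \tag{D.4}
$$

**The limiting generator.** Let $\rho^N$ be the law of $u$ biased by $u$. For every $a>0$,

$$
\int\frac{\rho^N(dx)}{x+a(1-x)}=\frac{\phi(aN)}{\phi(N)}\longrightarrow a^{1-\alpha}=\int\frac{\rho_\alpha(dx)}{x+a(1-x)}.
$$

For $\alpha<2$, the last equality follows by substituting $y=x/(1-x)$. These integrands have dense span, so $\rho^N\to\rho_\alpha$ weakly.

Consequently, the matrix in (D.4), divided by $\phi(N)$, converges to $\mathsf Q_s-\gamma_\alpha(s)I$, where $\mathsf Q_s$ is the generator of $\Pi^{(s)}$. With $\Delta t_j=t_j-t_{j+1}$, (D.1) gives, in $L^1$,

$$
\mathbb E[F_\xi^j(\mathbf W_{m_{j+1}})\mid Y]=e^{-\Delta t_j\gamma_\alpha(s)}\sum_{\xi'}e^{\Delta t_j\mathsf Q_s}(\xi,\xi')\,\mathbb E[F_{\xi'}^j(\mathbf W_{m_j})\mid Y]+o(1). \tag{D.5}
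$$

**Joining the stages.** Two independent draws from generation $n$, with probabilities proportional to $Z_n^i$, coincide with probability $\mathsf c_n=\sum_i(Z_n^i)^2/(\sum_iZ_n^i)^2$. Conditional Hölder, (12) and (A.8) give

$$
\mathbb E[W_n^s\mathsf c_n]\le C\,\mathbb E[W_{n-1}^s\delta_n^{1-s}]\longrightarrow0.
$$

Two distinct particles of generation $m_j$ share their label with probability $1/d$, independently of the particle system. When there is no coincidence of either kind, the partition by the $j$th label is $\xi'$. Therefore, in $L^1$,

$$
\mathbb E[F_{\xi'}^j(\mathbf W_{m_j})\mid Y]=\mathbf 1\{\xi'=\xi_j\}\,\mathbb E[F_{\xi_j}^{j-1}(\mathbf W_{m_j})\mid Y]+O(1/d)+o(1), \tag{D.6}
$$

where the right side uses the colors of stage $j-1$.

Start at generation $T$ from the partition into singletons, and alternate (D.5) and (D.6). The last factor is $\mathbb E[W_{m_1}^s\mid Y]$, which tends to $e^{-(\tau-t_1)\gamma_\alpha(s)}$ by (D.3). The result is the right side of (8), up to $O(1/d)+o(1)$.

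Since $T-m_h\to\infty$, Proposition 2 and uniform integrability allow us to replace $\mathbf W_T$ by $\mathbf V_T$. This changes the terminal sampling probabilities to $\bar w_T^i$. Given the particle system and the sample, the label partitions differ from the ancestral partitions with probability at most $hk^2/d$. Letting $d\to\infty$ proves (8) for $0<s<1$.

**Endpoints.** For $\alpha>1$, $\gamma_\alpha(s)\to0$ as $s\to0$ and as $s\to1$. Thus $\mathcal V>0$ almost surely and $\mathbb E\mathcal V=1$. In particular, $V_T$ is uniformly integrable. For $s_0\in\{0,1\}$,

$$
\lim_{s\to s_0}\lim_{N\to\infty}\|V_T^s-V_T^{s_0}\|_1=\lim_{s\to s_0}\|\mathcal V^s-\mathcal V^{s_0}\|_1=0.
$$

The right side of (8) is continuous in $s\in[0,1]$, because $\rho_\alpha$ has no atom at one. This proves the two remaining cases. ∎

### D.4 Proof of Corollary 1

The equilibrium acceptance rate is $\mathbb E[\min(V_T,V_T')\mid Y]$, where $V_T'$ is a conditionally independent copy of $V_T$. The square of the minimum is at most $V_TV_T'$, which has conditional mean one. The first assertion follows from Theorem 2 and uniform integrability.

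For the second, repeat the proof of Lemma 3 with $\beta_{n,T-n}$ in place of $\beta_n$. This gives the extended target of Andrieu et al. (2010). The equilibrium particle system has law $V_T\,d\mathbb P$, and the reference index is drawn from $\bar w_T$. The new index is an independent draw from the same weights.

The two paths share no particle exactly when their ancestors in generation one differ. Apply Theorem 3 with $s=1$, $k=2$ and $m_1=1$. The pair merges at rate $\rho_\alpha([0,1])=1$, which gives $e^{-\tau}$. ∎

## Appendix E. Verification for the model classes

Define $\psi_n^\circ(r)=\mathbb E[H_n^\circ/(H_n^\circ+r)\mid X_{n-1},Y_{\mathbb Z}]$. This sequence is stationary, with mean $\phi(r)$. By the Markov property, conditioning on $Y_{\mathbb Z}$ instead of $Y$ does not change $\psi_n(r)$.

Suppose that

$$
\sum_{n\ge1}\mathbb P\big(|\log(H_n/H_n^\circ)|>\epsilon\big)<\infty\qquad\text{for every }\epsilon>0. \tag{E.1}
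$$

Then, as $r\to\infty$,

$$
\sum_{n\le t/\phi(r)}\|\psi_n(r)-\psi_n^\circ(r)\|_1\le(e^\epsilon-1)t+o(1).
$$

The contribution of the events in (E.1) is $o(1)$ by dominated convergence in $n$. Under (E.1), it therefore suffices to prove (5) for $\psi^\circ$.

### E.1 Strongly mixing signals

The bounds on $f$ give $\ell_n\in[b^{-1},b]$, $\beta_n\in[b^{-2},b^2]$ and $e_n\ge\nu(g(\cdot,Y_n))/b$. The same bounds hold in the two-sided model. By (A.2) and uniform integrability, $\|\psi_0^\circ(r)\|_\infty\to0$.

Let $\eta_n$ be the predictive $\nu$-density of $X_n$. Then

$$
H_n=\frac{w_n^*\ell_n(X_n)}{\nu(\eta_n\,g(\cdot,Y_n)\,\ell_n)},
$$

and the law (A.2) is proportional to $w\ell_n(x')K(X_{n-1},Y_n;dx',dw)$.

A kernel with density in $[1/b,b]$ has an image of finite diameter in Hilbert's projective metric, and contracts that metric by a factor $\varrho<1$ (Birkhoff, 1957). Multiplication by $g$ does not expand the metric. Discarding the observations outside $[n-L,n+L]$ therefore changes $\eta_n$ and $\ell_n$ by factors of at most $\exp(C\varrho^L)$.

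Applied to the past alone, this proves (E.1). It also shows that $\psi_n^\circ(r)$ is within a factor $\exp(C\varrho^L)$ of a stationary function $\psi_n^L(r)$ of $(X_{n-1},Y_{n-L:n+L})$.

Since $f\ge1/b$, the signal kernel has norm at most $1-1/b$ on mean-zero functions in $L^2(\nu)$. Thus, for $T=\lfloor t/\phi(r)\rfloor$,

$$
\operatorname{Var}\sum_{n\le T}\psi_n^L(r)\le C_LT\,\mathbb E\psi_0^L(r)^2\le C_L'\,t\,\|\psi_0^\circ(r)\|_\infty\longrightarrow0.
$$

Letting $r\to\infty$ and then $L\to\infty$ proves (5). ∎

### E.2 Random weights

Here $H_n=H_n'R_n^*$, where the $R_n^*$ are size-biased copies of $R$, independent of everything else. Let $H_n'^\circ$ be the stationary version of $H_n'$.

As in the proof of (A.3), martingale convergence applies to the predictive, filtering and smoothing densities in (4). It gives $H_n'-H_n'^\circ\to0$ in probability. Fatou's lemma then gives $\mathbb EH_0'^\circ<\infty$.

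Put

$$
\kappa_r(x)=\frac{\mathbb E[xR^*/(xR^*+r)]}{\mathbb E[R^*/(R^*+r)]},\qquad\text{so that}\qquad 
\frac{\psi_n(r)}{\phi(r)}=\frac{\mathbb E[\kappa_r(H_n')\mid X_{n-1},Y_{\mathbb Z}]}{\mathbb E\kappa_r(H_0'^\circ)}.
$$

The functions $\kappa_r$ are increasing and concave, with $\min(1,x)\le\kappa_r(x)\le\max(1,x)$. Every sequence $r\to\infty$ thus has a subsequence along which they converge locally uniformly on $(0,\infty)$ to a positive function $\kappa$.

Along this subsequence, $\mathbb E\kappa_r(H_0'^\circ)\to\mathbb E\kappa(H_0'^\circ)>0$. By uniform integrability, $\|\kappa_r(H_n')-\kappa(H_n'^\circ)\|_1$ is bounded and tends to zero as $n,r\to\infty$. The $L^1$ ergodic theorem for $\mathbb E[\kappa(H_n'^\circ)\mid X_{n-1},Y_{\mathbb Z}]$ now gives (5) along the subsequence, and hence in general. ∎

### E.3 Linear Gaussian models

We use the standard steady-state theory of the Kalman filter and smoother (Anderson and Moore, 1979). The stationary conditional means are linear filters with geometrically decaying coefficients. The conditional means and covariances computed from a finite past approach their stationary versions geometrically, with the means converging in $L^2$. All these covariances are positive definite. It follows that $\|\log(H_n/H_n^\circ)\|_1$ decays geometrically, which proves (E.1).

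**The quadratic form.** In Lebesgue densities,

$$
H_n^\circ=\frac{p(X_{n-1}\mid Y_{\mathbb Z})}{p(X_{n-1}\mid Y_{-\infty:n-1})}\cdot\frac{p(X_n\mid X_{n-1},Y_{\mathbb Z})}{q(X_n\mid X_{n-1},Y_n)}.
$$

Consider the span of the coordinates of $X_{n-1}$, $Y_n$, and the means of the three conditional densities $p$ in this formula. Let $U_n$ be a stationary orthonormal basis of that span. It is a standard Gaussian vector of fixed dimension, with geometrically decaying autocovariances.

Write $X_n=\mathbb E[X_n\mid X_{n-1},Y_{\mathbb Z}]+\mathsf S^{1/2}\varepsilon_n$, where $\varepsilon_n$ is standard Gaussian and independent of $(X_{n-1},Y_{\mathbb Z})$. Write the standardized filtering and smoothing errors of $X_{n-1}$ as $\mathsf O_1U_n$ and $\mathsf O_2U_n$. Write the standardized proposal residual as $\mathsf G\varepsilon_n+\mathsf LU_n$, where $\mathsf G=\Sigma^{-1/2}\mathsf S^{1/2}$ is invertible. Then $2\log H_n^\circ$ is a constant plus $\mathsf q(U_n,\varepsilon_n)$, where

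$$
\mathsf q(v,z)=v^\top\mathsf Mv+\|\mathsf Gz+\mathsf Lv\|^2-\|z\|^2,\qquad 
\mathsf M=\mathsf O_1^\top\mathsf O_1-\mathsf O_2^\top\mathsf O_2. \tag{E.2}
$$

Both $\mathsf O_1$ and $\mathsf O_2$ have orthonormal rows. The cross-covariance of the two unstandardized errors is the smoothing covariance, so $\mathsf O_2\mathsf O_1^\top$ is invertible. We have $v^\top\mathsf Mv\le\|v\|^2$. Equality requires $v$ to lie in the range of $\mathsf O_1^\top$ and in the kernel of $\mathsf O_2$, which forces $v=0$. Hence $\mathsf M\prec I$.

**The tail.** Diagonalizing $\mathsf q$ shows that $\mathbb EH=\infty$ exactly when $\lambda\ge1$. Assume this from now on. Then $H$ is the product of $\exp(\lambda\chi^2_{d_\lambda}/2)$ and an independent positive variable with a finite moment of order greater than $1/\lambda$. By Breiman's lemma (1965), the second factor changes the tail only by an asymptotically constant multiple. Thus

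$$
\mathbb P(H>r)\sim c\,r^{-1/\lambda}(\log r)^{d_\lambda/2-1},\qquad c>0. \tag{E.3}
$$

**Non-clustering.** No eigenvector of $\mathsf q$ for $\lambda$ has the form $(v,0)$. Otherwise the second block of the eigenvector equation would give $\mathsf G^\top\mathsf Lv=0$, so $\mathsf Lv=0$. The first block would then give $\mathsf Mv=\lambda v$, contradicting $\mathsf M\prec I$.

Next,

$$
\mathsf q(v,z)+\mathsf q(v,z')\le\lambda(2\|v\|^2+\|z\|^2+\|z'\|^2)\le2\lambda\|(v,z,z')\|^2.
$$

Equality at a nonzero vector would force $z=z'=0$ and make $(v,0)$ an eigenvector for $\lambda$. The form on the left therefore has largest eigenvalue strictly below $2\lambda$.

Let $\tilde H$ be obtained from $H$ by redrawing $\varepsilon_0$. The strict inequality gives some $\theta\in(1/(2\lambda),1)$ with $\mathbb E(H\tilde H)^\theta<\infty$. Hence

$$
\mathbb E\psi_0^\circ(r)^2=\mathbb E\Big[\frac H{H+r}\,\frac{\tilde H}{\tilde H+r}\Big]\le r^{-2\theta}\,\mathbb E(H\tilde H)^\theta=o(\phi(r)),
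$$

where the last step uses (E.3) and $\phi(r)\ge\mathbb P(H>r)/2$.

The variable $\psi_n^\circ(r)$ is a function of $U_n$. The maximal correlation between functions of two jointly Gaussian vectors equals their largest canonical correlation (Kolmogorov and Rozanov, 1960). For $U_0$ and $U_n$, this decays geometrically. Thus, for $T=\lfloor t/\phi(r)\rfloor$,

$$
\operatorname{Var}\sum_{n\le T}\psi_n^\circ(r)\le CT\,\mathbb E\psi_0^\circ(r)^2\longrightarrow0.
$$

This proves (5) and completes the proof of Theorem 4.

Finally, (E.3) and Remark 1 show that $\phi$ has index $-1/\lambda$. For $\lambda>1$, $\phi(r)$ is asymptotic to a constant multiple of (E.3). Inverting $T\phi(N)\to\tau$ proves Corollary 2. ∎
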